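# A short elementary proof of the nonasymptotic Rayleigh–Schrödinger bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhong (2017) proved that, under a subgaussian perturbation, the leading eigenvector of a Hermitian matrix has a component of size $O(\sqrt{\log n}/(\lambda_1-\lambda_j))$ along the $j$th unperturbed eigenvector. The perturbation may be much larger than the spectral gap. We prove this theorem in about a page, using only Cauchy interlacing, the Schur complement formula and the scalar Hoeffding inequality. The proof works under a weaker hypothesis. It also removes the factor $\sqrt{\log n}$ for each fixed $j$, which answers a question in Zhong's paper.

## 1. Results

### Setting

Let $n\ge2$ and let $A=\sum_{j=1}^n\lambda_ju_ju_j^*$ be Hermitian, with orthonormal eigenvectors $u_j$ and eigenvalues $\lambda_1>\lambda_2\ge\dots\ge\lambda_n$. Let $E$ be a random Hermitian matrix. As in [1], assume that the real and imaginary parts of the entries $u_i^*Eu_j$, $i\le j$, are independent and centered, and that each satisfies
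$$\|\xi\|_{\psi_2}:=\sup_{q\ge1}q^{-1/2}(\mathbb E|\xi|^q)^{1/q}\le1 .$$
Let $\tilde u_1$ be a unit eigenvector for the largest eigenvalue of $A+E$. Write
$$\Delta_j=\lambda_1-\lambda_j,\qquad \delta=\Delta_2,\qquad d=(\Delta_2^{-1},\dots,\Delta_n^{-1}),\qquad S=\sum_{j=2}^n\frac1{\Delta_j}.$$

### Previously known results

**Theorem A** (Zhong [1, Theorem 2.1]). *There are absolute constants $c_0,C>0$ with the following property. Suppose that*
$$\sqrt{p\log n}\;n^{1/p}\,\|d\|_{p/(p-2)}\le c_0\ \text{ for some }p\in[2,\infty),\qquad\text{or}\qquad \|d\|_1\log n\le c_0. \tag{1}$$
*Then, with probability $1-O(n^{-1})$,*
$$|\langle\tilde u_1,u_j\rangle|\le \frac{C\sqrt{\log n}}{\Delta_j}\qquad\text{for all }2\le j\le n.$$

Zhong's proof solves a quadratic equation by two nested fixed-point iterations, each accompanied by $n-1$ leave-one-out sequences. Their convergence rests on an $\ell^{p'}\to\ell^p$ norm bound, obtained from the Fernique–Talagrand comparison theorem and Talagrand's concentration inequality. A separate chaining argument, using covering numbers of ellipsoids, shows that the resulting eigenvector is the leading one.

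Earlier, Vu [2] and O'Rourke, Vu and Wang [3] improved the Davis–Kahan bound for random perturbations of low-rank matrices. Later work includes:

- the leave-one-out analysis of Abbe, Fan, Wang and Zhong [4], which requires a gap that dominates $\|E\|$;
- the small-gap bounds of Li, Cai, Poor and Chen [5], for low-rank models with Gaussian noise;
- the relative perturbation bounds of Jirak and Wahl [6], which involve weighted sums of reciprocal gaps and are designed for covariance operators.

I know of no published proof of the full Theorem A other than Zhong's. This account is from memory, as I could not search the literature.

### What is new

The main contribution is the short proof in Section 3. It gives the following stronger theorem, in which $\kappa>0$ is the absolute constant from Hoeffding's inequality (F3) below.

**Theorem B.** *Let $K>0$ satisfy*
$$16K^2S\le\delta, \tag{2}$$
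*and put $\varepsilon=12n^2e^{-\kappa K^2}$.*

*(i) With probability at least $1-\varepsilon$, the largest eigenvalue of $A+E$ is simple and $|\langle\tilde u_1,u_j\rangle|\le 4K/\Delta_j$ for all $j\ge2$.*

*(ii) For each fixed $j\ge2$ and $s>0$, we have $|\langle\tilde u_1,u_j\rangle|\le 4s/\Delta_j$ with probability at least $1-\varepsilon-6e^{-\kappa s^2}$.*

Theorem A follows from part (i) and Hölder's inequality, as shown in Section 4.

## 2. Three textbook facts

For a Hermitian matrix $M$, let $\mu_1(M)\ge\mu_2(M)\ge\cdots$ be its eigenvalues. Let $M^{(j)}$ be $M$ with row and column $j$ deleted. The remaining indices keep their labels, and empty sums are zero.

Let $h$ be column $j$ of $M$ with its diagonal entry deleted. Choose orthonormal eigenvectors $y_k$ of $M^{(j)}$, with eigenvalues $\mu_k(M^{(j)})$, as measurable functions of $M^{(j)}$ alone. We call the numbers
$$a_k=y_k^*h$$
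the **couplings of $M$ at $j$**.

**(F1) Cauchy interlacing** [7]. For every $k$ smaller than the size of $M$,
$$\mu_{k+1}(M)\le\mu_k(M^{(j)})\le\mu_k(M).$$

**(F2) Schur complement formula** [7]. For $t>\mu_1(M)$,
$$\frac1{[(t-M)^{-1}]_{jj}}=t-M_{jj}-h^*(t-M^{(j)})^{-1}h=t-M_{jj}-\sum_k\frac{|a_k|^2}{t-\mu_k(M^{(j)})}.$$

**(F3) Hoeffding's inequality** [8, Proposition 5.10]. There is an absolute constant $\kappa>0$ such that, for independent centered real variables $\xi_i$ with $\|\xi_i\|_{\psi_2}\le1$ and any real unit vector $\alpha$,
$$\mathbb P\Big(\Big|\sum_i\alpha_i\xi_i\Big|>s\Big)\le3e^{-2\kappa s^2}\qquad(s>0).$$

## 3. Proof of Theorem B

Work in the basis $u_1,\dots,u_n$, so that $A$ is diagonal. Put
$$H=A+E,\qquad B=H^{(1)},\qquad \theta=\mu_1(H),\qquad x=\tilde u_1 .$$
We must bound $|x_j|$ for $j\ge2$.

### Step 1. All couplings are small

Let $a_k=y_k^*h$ be a coupling of $H$ or of $B$ at an index $j\ge2$. Since $A$ is diagonal, $h$ consists of entries of column $j$ of $E$. The vector $y_k$ depends only on entries outside row and column $j$, so it is independent of $h$.

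Conditionally on $y_k$, each of $\operatorname{Re}a_k$ and $\operatorname{Im}a_k$ is a linear combination of the real and imaginary parts of the entries of $h$, with a unit coefficient vector. Applying (F3) to each at level $s/\sqrt2$ gives
$$\mathbb P(|a_k|>s)\le6e^{-\kappa s^2}. \tag{3}$$
The same bound holds for each diagonal entry $E_{ii}$.

Let $\mathcal G$ be the event that all these couplings and all the $E_{ii}$ have modulus at most $K$. There are at most $2n^2$ such numbers, so $\mathbb P(\mathcal G)\ge1-\varepsilon$. **From now on we argue deterministically on $\mathcal G$.**

Since $S\ge1/\delta$, hypothesis (2) gives both $K\le\delta/4$ and $4K^2S\le\delta/4$. Also $\theta\ge H_{11}\ge\lambda_1-K$ and $H_{jj}\le\lambda_j+K$. Therefore
$$\theta-H_{jj}-4K^2S\ \ge\ \Delta_j-\frac{3\delta}4\ \ge\ \frac{\Delta_j}4\qquad(j\ge2). \tag{4}$$

### Step 2. The sum of reciprocal gaps stays small

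On $(\mu_1(B),\infty)$, the function
$$f(t)=\operatorname{tr}(t-B)^{-1}=\sum_{k=1}^{n-1}\frac1{t-\mu_k(B)}$$
decreases continuously from $+\infty$ to $0$. Fix the point $t$ in this interval at which $f(t)=4S$. We claim that $t\le\theta$.

Suppose that $t>\theta$. For each $j\ge2$, apply (F2) to $B$. The couplings have modulus at most $K$, and $\mu_k(B^{(j)})\le\mu_k(B)<t$ by (F1). Together with (4), this gives
$$\frac1{[(t-B)^{-1}]_{jj}}\ \ge\ t-H_{jj}-K^2f(t)\ >\ \theta-H_{jj}-4K^2S\ \ge\ \frac{\Delta_j}4 .$$
Taking reciprocals and summing over $j\ge2$ yields $f(t)<4S$, a contradiction. Hence $t\le\theta$, and so
$$\theta>\mu_1(B),\qquad f(\theta)\le4S. \tag{5}$$
In particular $\theta$ is simple, because $\mu_2(H)\le\mu_1(B)$ by (F1).

### Step 3. Solve for $x_j$

Fix $j\ge2$. Let $\nu_k=\mu_k(H^{(j)})$, let $y_k$ be the chosen eigenvectors of $H^{(j)}$, and let $a_k=y_k^*h$ be the couplings of $H$ at $j$. Two applications of (F1) give
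$$\nu_k\le\mu_k(H)\le\mu_{k-1}(B)<\theta\qquad(2\le k\le n-1).$$
By (5), it follows that
$$\sum_{k\ge2}\frac{|a_k|^2}{\theta-\nu_k}\le K^2f(\theta)\le4K^2S. \tag{6}$$

Let $x'$ be $x$ with coordinate $j$ deleted. The equation $Hx=\theta x$ splits into $(\theta-H^{(j)})x'=hx_j$ and $(\theta-H_{jj})x_j=h^*x'$. In the coordinates $z_k=y_k^*x'$, these read
$$(\theta-\nu_k)z_k=a_kx_j,\qquad(\theta-H_{jj})x_j=\sum_{k\ge1}\overline{a_k}\,z_k .$$
Use the first equation to eliminate every $z_k$ except $z_1$ from the second:
$$\Big(\theta-H_{jj}-\sum_{k\ge2}\frac{|a_k|^2}{\theta-\nu_k}\Big)\,x_j=\overline{a_1}\,z_1. \tag{7}$$
By (6) and (4), the factor in parentheses is at least $\Delta_j/4$. Since $|z_1|\le\|x\|_2=1$, we conclude that on $\mathcal G$
$$|x_j|\le\frac{4|a_1|}{\Delta_j}. \tag{8}$$

Part (i) follows because $|a_1|\le K$ on $\mathcal G$, for every $j\ge2$. Part (ii) follows from (8) and (3). $\qquad\blacksquare$

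## 4. Proof of Theorem A

Suppose the first alternative in (1) holds, and put $r=p/(p-2)$, with $r=\infty$ if $p=2$. Hölder's inequality gives $S\le n^{2/p}\|d\|_r$. Also $1/\delta=\|d\|_\infty\le\|d\|_r$. Hence
$$\frac{S\log n}{\delta}\le n^{2/p}\|d\|_r^2\log n\le\frac{c_0^2}{p}\le2c_0^2 .$$
Under the second alternative, $1/\delta\le S$ gives
$$\frac{S\log n}\delta\le S^2\log n\le\frac{c_0^2}{\log n}\le2c_0^2.$$

Take $K=\sqrt{3\log n/\kappa}$ and $c_0=\sqrt{\kappa/96}$. In both cases $16K^2S/\delta\le96c_0^2/\kappa=1$, so (2) holds. Theorem B(i) now gives Theorem A with $C=4\sqrt{3/\kappa}$ and failure probability at most $12/n$. $\qquad\blacksquare$

## 5. Discussion

### Why the proof is simpler

The proof removes three difficulties.

1. **No random matrix norm is estimated.** One could shorten [1] by importing a matrix concentration theorem to bound a gap-weighted norm of $E$. Step 2 makes this unnecessary. The only probabilistic input is a union bound over scalar linear forms.

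2. **The dependence of $\theta$ on $E$ needs no treatment.** The event $\mathcal G$ involves no spectral parameter, and the sums we estimate have nonnegative terms. We can therefore evaluate them at the random points $t$ and $\theta$ without a net or a series expansion.

3. **No eigenvector is constructed or approximated.** Identity (7) is exact and concerns the leading eigenvector itself. The one denominator that may be tiny, $\theta-\nu_1$, never appears, because we keep $z_1$ and bound it by $1$. In particular, we never estimate the distance from $x$ to a leave-one-out eigenvector.

### The hypothesis is strictly weaker

Since $pn^{2/p}=pe^{2(\log n)/p}\ge2\log n$, either alternative in (1) forces $\delta\ge(\log n)/c_0$. By contrast, if $\Delta_j\ge n\delta$ for $j\ge3$, then $S\le2/\delta$, and (2) holds as soon as $\delta\ge6K$. With $K$ as in Section 4, this allows a gap of order $\sqrt{\log n}$.

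For equally spaced eigenvalues, $S\le(1+\log n)/\delta$, so a gap equal to a large constant times $\log n$ suffices. Example 2.2 of [1] uses a gap of $\log^{2+\eta}n$ with $\eta>0$.

### A single component needs no logarithm

Section 2.2 of [1] asks whether the factor $\sqrt{\log n}$ can be removed for a given $j$. Under (1), Theorem B(ii) gives $|\langle\tilde u_1,u_j\rangle|\le4s/\Delta_j$ with probability at least $1-12/n-6e^{-\kappa s^2}$, so it can.

### Credit for the ideas

Expanding a column in the eigenbasis of the complementary minor, and combining independence with interlacing, is a standard method for Wigner matrices. I know it from the delocalization work of Erdős, Schlein and Yau [9]. Independence from a deleted row is also central to [1].

Step 2 is a one-sided version of Pastur's self-consistent equation for the trace of the resolvent [10]. Locating the spectral edge through a level set of that trace is an idea from Batson, Spielman and Srivastava [11] and from Srivastava and Vershynin [12]. The contribution here is to combine these devices so that the single inequality (4) controls both the spectrum and the eigenvector.

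## References

Only the textbook facts (F1)–(F3), from [7] and [8], are used in the proofs.

1. Y. Zhong, *Eigenvector under random perturbation: a nonasymptotic Rayleigh–Schrödinger theory*, arXiv preprint, February 2017.
2. V. Vu, *Singular vectors under random perturbation*, Random Structures & Algorithms 39 (2011).
3. S. O'Rourke, V. Vu and K. Wang, *Random perturbation of low rank matrices: improving classical bounds*, Linear Algebra Appl. 540 (2018).
4. E. Abbe, J. Fan, K. Wang and Y. Zhong, *Entrywise eigenvector analysis of random matrices with low expected rank*, Ann. Statist. 48 (2020).
5. G. Li, C. Cai, H. V. Poor and Y. Chen, *Minimax estimation of linear functions of eigenvectors in the face of small eigen-gaps*, arXiv preprint, 2021.
6. M. Jirak and M. Wahl, *Relative perturbation bounds with applications to empirical covariance operators*, Adv. Math. 412 (2023).
7. R. Horn and C. Johnson, *Matrix Analysis*, 2nd ed., Cambridge University Press, 2013.
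8. R. Vershynin, *Introduction to the non-asymptotic analysis of random matrices*, in *Compressed Sensing: Theory and Applications*, Cambridge University Press, 2012.
9. L. Erdős, B. Schlein and H.-T. Yau, *Semicircle law on short scales and delocalization of eigenvectors for Wigner random matrices*, Ann. Probab. 37 (2009).
10. L. Pastur, *On the spectrum of random matrices*, Theoret. Math. Phys. 10 (1972).
11. J. Batson, D. Spielman and N. Srivastava, *Twice-Ramanujan sparsifiers*, SIAM J. Comput. 41 (2012).
12. N. Srivastava and R. Vershynin, *Covariance estimation for distributions with $2+\varepsilon$ moments*, Ann. Probab. 41 (2013).
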